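\documentclass{amsart}

\usepackage{amssymb}
\usepackage{upref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\under}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\wilde}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Rieffel Surjection]{A short proof of the Rieffel Surjection
theorem for Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kaliszewski, Muhly, Quigg, and
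Williams: when a group acts freely and properly on a Fell bundle,
Rieffel's imprimitivity bimodule for the reduced crossed product is a
quotient of the bimodule linking the full crossed product to the
$C^*$-algebra of the orbit bundle. The map onto the generalized
fixed-point algebra is obtained by inducing the regular representation.
The same construction shows that the action is proper and saturated. As
an application we compare the fixed-point algebra with the reduced
algebra of the orbit bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that a locally compact group $G$ acts freely and properly on a
Fell bundle $\AA\to\XX$ over a groupoid, and write $\alpha$ for the
resulting action on $C^*(\AA)$. The One-Sided Action Theorem
\cite[Corollary~3.4]{kmqw2}, together with \cite[Theorem~6.4]{mw} and
\cite[Theorem~7.1]{kmqw1}, completes $\Gamma_c(\AA)$ to a
$C^*(\AA)\rtimes_\alpha G-C^*(G\under\AA)$ imprimitivity bimodule $X$.
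Rieffel's theory of proper actions \cite{proper} completes the same space
to a $C^*(\AA)\rtimes_{\alpha,r}G-C^*(\AA)^\alpha$ imprimitivity bimodule
$X_R$. The Rieffel Surjection theorem of Kaliszewski, Muhly, Quigg, and
Williams \cite[Theorem~3.1]{kmqw3} says that $X_R$ is a quotient of $X$.

Their proof first rewrites $\AA$ as a transformation bundle. It builds a
homomorphism $\Phi:C^*(G\under\AA)\to M(C^*(\AA))$ from an extension
theorem for representations of Fell bundles, and imports properness and
saturation from \cite[Theorem~5.7]{integrable} and
\cite[Lemma~4.1]{hrw}. It then finds the range of $\Phi$ by averaging
sections, and computes the operations of both bimodules in coordinates.

We will replace all of these steps by one observation. With $A=C^*(\AA)$,
the formula for the left inner product of $X$ gives a unitary
\begin{equation}\label{idea}
\wilde X\otimes_{A\rtimes_\alpha G}L^2(G,A)\cong A .
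\end{equation}
The algebra $C^*(G\under\AA)$ acts on the left-hand side, hence by
multipliers on $A$, and this action is $\Phi$. So $\Phi$ is a bounded
homomorphism by construction, and as an induced representation it has the
required kernel. Rieffel's axioms can be read off from \eqref{idea} too.
Besides the results that define $X$, which are needed to state the
theorem, the proof uses only textbook facts about Hilbert modules and
crossed products.

The idea behind \eqref{idea} is Meyer's \cite[Sections~4 and~5]{meyer}.
He recovers a continuously square-integrable module from the associated
module over the reduced crossed product by tensoring with $L^2(G,A)$, and
the integrals \eqref{ket} below are his ``ket'' operators. Our
contribution is to apply this to $X$ before the action is known to be
proper, and to notice that the whole theorem follows. The closest later
treatment of the theorem that we know is that of Buss and Echterhoff
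\cite[Proposition~2.2]{be}, who complete Rieffel's module over the full
crossed product for every weakly proper action. Their result is more
general. It builds on \cite[Theorem~5.7]{integrable}, on the averaging
map of \cite{kqr}, and on the commutative case, and to deduce the Rieffel
Surjection from it one must still match their module with $X$. Redundancy
among Rieffel's axioms was noted in \cite[Proposition~4.6]{integrable}
and \cite[Section~2]{be2}.

Section~\ref{prelims} describes the two bimodules, and
Section~\ref{main} proves the theorem. Section~\ref{applications}, which
the proof does not need, treats reduced algebras and $C^*$-bundles.

\section{Preliminaries}\label{prelims}

The standing assumptions are those of \cite{kmqw1,kmqw2,kmqw3}. Groups
and groupoids are second countable, locally compact, and Hausdorff, and
Fell bundles are separable and upper semicontinuous. An action of $G$ on
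$\AA\to\XX$ by automorphisms is understood to preserve the Haar system
$\lambda$ of $\XX$. Fix such an action that is free and proper, and put
\[
A_0=\Gamma_c(\AA),\quad A=C^*(\AA),\quad
B_0=\Gamma_c(G\under\AA),\quad B=C^*(G\under\AA),\quad
C=A\rtimes_\alpha G,
\]
where $\alpha_t(a)(x)=t\cdot a(t\inv\cdot x)$ for $a\in A_0$. For each
unit $u$, the orbit map $q:\XX\to G\under\XX$ identifies $\XX^u$ with
$(G\under\XX)^{q(u)}$, and the Haar system of $G\under\XX$ is
$\lambda^{q(u)}=q_*\lambda^u$. For $f\in B_0$, let $q^*f$ be the section
of $\AA$ whose value at $x$ is the element over $x$ in the orbit
$f(q(x))$.

\subsection{The bimodule $X$}
By \cite[Corollary~3.4]{kmqw2}, $\AA$ is an equivalence between the Fell
bundles $\AA\rtimes G$ and $G\under\AA$. The base groupoids act on $\XX$
by $(x,t)\cdot y=x(t\cdot y)$ and $x\cdot q(y)=xy$, and for $v,w\in\AA$,
\[
{}_L\<v,w\>=\bigl(v(t\cdot w^*),t\bigr)\ \text{ if }s(v)=t\cdot s(w),
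\qquad
v\cdot(G\cdot w)=vw\ \text{ if }s(v)=r(w).
\]
By \cite[Theorem~6.4]{mw}, $A_0$ is then a
$\Gamma_c(\AA\rtimes G)-B_0$ pre-imprimitivity bimodule, whose completion
$X$ is a $C^*(\AA\rtimes G)-B$ imprimitivity bimodule. In particular
$A_0\cdot B_0\subset A_0$ and $\<A_0,A_0\>_B\subset B_0$. Two of the
operations are
\begin{align}
{}_L\<a,b\>(\gamma)&=\int
 {}_L\bigl\<a(\gamma\cdot z\cdot h),b(z\cdot h)\bigr\>
 \,d\lambda^{q(s(z))}(h),\label{mw left}\\
(a\cdot f)(x)&=\int a(x\cdot h)\cdot f(h\inv)
 \,d\lambda^{q(s(x))}(h),\label{mw right}
\end{align}
where $z\in\XX$ is any point on which $\gamma\in\XX\rtimes G$ can act.

We identify $C$ with $C^*(\AA\rtimes G)$ by \cite[Theorem~7.1]{kmqw1}.
A section $(x,t)\mapsto(F_t(x),t)$ in $\Gamma_c(\AA\rtimes G)$ then
becomes the function $t\mapsto\Delta(t)^{-1/2}F_t$ in $C_c(G,A)$. (The
cited theorem says this for $F_t=\phi(t)a$ with $\phi\in C_c(G)$ and
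$a\in A_0$. Using partitions of unity on $G$, any section is a uniform
limit of sums of these, with supports in a fixed compact set, and such
limits are norm limits in both algebras.)

\begin{lem}\label{formulas}
For $a,b\in A_0$ and $f\in B_0$ we have ${}_C\<a,b\>\in C_c(G,A)$, and
\[
{}_C\<a,b\>(t)=\Delta(t)^{-1/2}a\alpha_t(b^*),\qquad a\cdot f=a*q^*f.
\]
\end{lem}

\begin{proof}
In \eqref{mw left} take $\gamma=(x,t)$, $z=t\inv\cdot s(x)$, and
$h=q(y)$ with $y\in\XX^z$. By invariance of $\lambda$, the
$\AA$-component of ${}_L\<a,b\>(x,t)$ is
\[
\int a\bigl(x(t\cdot y)\bigr)\bigl(t\cdot b(y)^*\bigr)\,d\lambda^{z}(y)
=\int a(xy)\,\alpha_t(b)(y)^*\,d\lambda^{s(x)}(y)
=\bigl(a*\alpha_t(b^*)\bigr)(x).
\]
Putting $h=q(y)$ with $y\in\XX^{s(x)}$ in \eqref{mw right} gives
$\int a(xy)\,q^*f(y\inv)\,d\lambda^{s(x)}(y)$, which is $(a*q^*f)(x)$.
\end{proof}

\subsection{The bimodule $X_R$}
Following \cite[Section~1]{proper}, $\alpha$ is \emph{proper} with
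respect to $A_0$ if, for all $a,b\in A_0$,
\begin{itemize}
\item[(P1)] $t\mapsto a\alpha_t(b^*)$ and
$t\mapsto\Delta(t)^{-1/2}a\alpha_t(b^*)$ belong to $L^1(G,A)$;
\item[(P2)] there is an $\alpha$-invariant $m\in M(A)$ such that
$mA_0\cup A_0m\subset A_0$ and $cm=\int_Gc\,\alpha_t(a^*b)\,dt$ for all
$c\in A_0$.
\end{itemize}
Rieffel's left inner product of $a$ and $b$ is the second function in
(P1), regarded as an element of $A\rtimes_{\alpha,r}G$. His right inner
product is $m$. The action is \emph{saturated} if the left inner products
span a dense subspace of $A\rtimes_{\alpha,r}G$. The right inner products
have closed span $A^\alpha$, and $X_R$ is the completion of $A_0$ for
these inner products.

We realize $A\rtimes_{\alpha,r}G$ as the image of the regular
representation $\Lambda$ of $C$ on the Hilbert $A$-module $H=L^2(G,A)$,
written as
\begin{equation}\label{regular}
\bigl(\Lambda(F)\eta\bigr)(g)
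=\int_G\alpha_g(F(t))\,\eta(gt)\,\Delta(t)^{1/2}\,dt
\qquad\text{for }F,\eta\in C_c(G,A).
\end{equation}
This is the usual formula conjugated by the unitary that sends $\eta$ to
$g\mapsto\Delta(g)^{-1/2}\eta(g\inv)$. Note that
$\Lambda(F)\eta\in C_c(G,A)$.

\subsection{Duals and quotients}\label{standard}
We need two standard constructions from \cite[Chapter~3]{rw}. The dual
$\wilde X=\{\wilde\zeta:\zeta\in X\}$ is a $B-C$ imprimitivity bimodule
with
\[
f\cdot\wilde\zeta=(\zeta\cdot f^*)^\sim,\qquad
\<\wilde\zeta,\wilde\omega\>_C={}_C\<\zeta,\omega\>,\qquad
{}_B\<\wilde\zeta,\wilde\omega\>=\<\zeta,\omega\>_B.
\]
Next, given a closed ideal $I$ of $C$, put
\begin{equation}\label{ideals}
N=\{\zeta\in X:{}_C\<\zeta,\zeta\>\in I\},\qquad
J=\{f\in B:X\cdot f\subset N\}.
\end{equation}
Then $J$ is the ideal matched with $I$ by the Rieffel correspondence, and
the induced operations make $X/N$ a $C/I-B/J$ imprimitivity bimodule
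\cite[Theorem~3.22--Proposition~3.25]{rw}. A \emph{surjection of
imprimitivity bimodules} is a triple of surjections, the outer two being
homomorphisms, that respects both actions and both inner products. The
three quotient maps form such a triple.

\section{The Rieffel Surjection}\label{main}

Here is the theorem of \cite{kmqw3}, together with the description of the
maps that is obtained there.

\begin{thm}[Rieffel Surjection]\label{Rieffel}
Let a locally compact group $G$ act freely and properly by automorphisms
on a Fell bundle $\AA\to\XX$ over a locally compact groupoid. Then the
action $\alpha$ on $C^*(\AA)$ is proper and saturated with respect to
$\Gamma_c(\AA)$, and there is a surjection of imprimitivity bimodules
\[
(\Lambda,\Upsilon,\Phi):
\bigl(C^*(\AA)\rtimes_\alpha G,\,X,\,C^*(G\under\AA)\bigr)\to
\bigl(C^*(\AA)\rtimes_{\alpha,r}G,\,X_R,\,C^*(\AA)^\alpha\bigr)
\]
in which $\Lambda$ is the regular representation. The map $\Upsilon$
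extends the identity of $\Gamma_c(\AA)$. The map $\Phi$ is nondegenerate
as a homomorphism into $M(C^*(\AA))$, and
\begin{equation}\label{Phi formula}
\Phi(f)a=q^*f*a\qquad
\text{for }f\in\Gamma_c(G\under\AA),\ a\in\Gamma_c(\AA).
\end{equation}
\end{thm}

\begin{rem*}
The transformation-bundle version \cite[Theorem~3.2]{kmqw3} is the case
$\AA=\BB*\Omega$, $G\under\AA=\BB$. There $q^*f(y,u)=(f(y),u)$, and
\eqref{Phi formula} is the formula that defines $\Phi$ in
\cite[Proposition~2.1]{kmqw3}.
\end{rem*}

We first construct $\Phi$. From now on $N$ and $J$ are given by
\eqref{ideals} with $I=\ker\Lambda$.

\begin{prop}\label{Phi}
There is a nondegenerate homomorphism $\Phi:B\to M(A)$ such that, for all
$a,b,c\in A_0$ and $f\in B_0$,
\begin{itemize}
\item[\textup{(i)}] $a\Phi(f)=a\cdot f$, and $\Phi(f)$ is
$\alpha$-invariant;
\item[\textup{(ii)}] $c\,\Phi(\<a,b\>_B)=\int_Gc\,\alpha_t(a^*b)\,dt$;
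\item[\textup{(iii)}] $\ker\Phi=J$.
\end{itemize}
\end{prop}

\begin{proof}
For $a\in A_0$ and $\eta\in C_c(G,A)$, put
\begin{equation}\label{ket}
[a,\eta]=\int_G\alpha_t(a^*)\eta(t)\,dt\in A.
\end{equation}
These elements span a dense subspace of $A$. Indeed, if
$\eta(t)=\phi(t)b$, where $\phi\ge0$ has integral $1$ and small support
around the identity, then $[a,\eta]$ is close to $a^*b$.

\begin{step}
We define $\Phi$. When Lemma~\ref{formulas} is substituted into
\eqref{regular}, the modular functions cancel:
\begin{equation}\label{key}
\bigl(\Lambda({}_C\<a,b\>)\eta\bigr)(g)
=\int_G\alpha_g(a)\alpha_{gt}(b^*)\eta(gt)\,dt
=\alpha_g(a)[b,\eta].
\end{equation}
So for $\xi,\eta\in C_c(G,A)$, the inner product of the Hilbert
$A$-module $\wilde X\otimes_CH$ satisfies
\[
\<\wilde a\otimes\xi,\wilde b\otimes\eta\>
=\bigl\<\xi,\Lambda({}_C\<a,b\>)\eta\bigr\>
=\int_G\xi(g)^*\alpha_g(a)[b,\eta]\,dg
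=[a,\xi]^*[b,\eta].
\]
These tensors span a dense subspace, so
$\wilde a\otimes\eta\mapsto[a,\eta]$ extends to a unitary
$U:\wilde X\otimes_CH\to A$. Transport the nondegenerate left action of
$B$ along $U$:
\[
\Phi(f)=U(f\otimes1)U^*\in\LL(A)=M(A)\qquad\text{for }f\in B.
\]
\end{step}

\begin{step}
We prove (i). Since $f^*\cdot\wilde a=(a\cdot f)^\sim$, we have
$\Phi(f)^*[a,\eta]=[a\cdot f,\eta]$. That is,
\[
\int_G\bigl(\alpha_t(a)\Phi(f)-\alpha_t(a\cdot f)\bigr)^*\eta(t)\,dt=0
\qquad\text{for all }\eta\in C_c(G,A).
\]
The expression in parentheses is continuous in $t$, so it vanishes
identically. At the identity of $G$ this gives $a\Phi(f)=a\cdot f$. For
general $t$ it now reads $\alpha_t(a)\Phi(f)=\alpha_t(a\Phi(f))$, and so
$\Phi(f)$ is invariant because $A_0$ is dense in $A$.
\end{step}

\begin{step}
We prove (ii). For $d\in A_0$, the imprimitivity identity in $\wilde X$
says that $\<a,b\>_B\cdot\wilde d=\wilde a\cdot{}_C\<b,d\>$. Moving
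${}_C\<b,d\>$ across the tensor sign and using \eqref{key}, we get
\[
\Phi(\<a,b\>_B)[d,\eta]
=\bigl[a,\Lambda({}_C\<b,d\>)\eta\bigr]
=\int_G\alpha_t(a^*b)[d,\eta]\,dt.
\]
Multiply on the left by $c$. The function $t\mapsto c\,\alpha_t(a^*b)$
lies in $C_c(G,A)$ by Lemma~\ref{formulas}, so $[d,\eta]$ can be taken
outside the integral. The elements $[d,\eta]$ span a dense subspace of
$A$, and (ii) follows.
\end{step}

\begin{step}
We prove (iii). For $\zeta\in X$ and $\eta\in H$, the inner product of
$\wilde\zeta\otimes\eta$ with itself is
$\<\eta,\Lambda({}_C\<\zeta,\zeta\>)\eta\>$. Hence
$\wilde\zeta\otimes H=0$ exactly when $\zeta\in N$. Now $\Phi(f)^*=0$
means that $(\zeta\cdot f)^\sim\otimes H=0$ for all $\zeta\in X$, which
is to say that $X\cdot f\subset N$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rieffel}]
Condition (P1) holds by Lemma~\ref{formulas}. By
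Proposition~\ref{Phi}(i) and its adjoint, the multipliers in $\Phi(B_0)$
are invariant and preserve $A_0$ on both sides. So
Proposition~\ref{Phi}(ii) gives (P2) with $m=\Phi(\<a,b\>_B)$. Thus
$\alpha$ is proper, and Rieffel's inner products of $a,b\in A_0$ are
\begin{equation}\label{inner products}
\Lambda({}_C\<a,b\>)\qquad\text{and}\qquad\Phi(\<a,b\>_B).
\end{equation}
Since $X$ is full on both sides and $A_0$ is dense in $X$, it follows
that $\alpha$ is saturated and that $A^\alpha=\Phi(B)$.

By Proposition~\ref{Phi}(iii) and Section~\ref{standard}, $X/N$ is a
$\Lambda(C)-\Phi(B)$ imprimitivity bimodule. The image of $A_0$ is dense
in it and carries the inner products \eqref{inner products}. The module
actions of an imprimitivity bimodule are determined by its inner
products, so $X/N$ is $X_R$. Take $\Upsilon$ to be the quotient map.

Finally, $a\Phi(f)=a*q^*f$ by Proposition~\ref{Phi}(i) and
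Lemma~\ref{formulas}. Taking adjoints gives \eqref{Phi formula}.
\end{proof}

\begin{rem}
Rieffel's construction is often applied, as in \cite{kqr}, to the larger
subalgebra $A_c=C_c(\XX^0)AC_c(\XX^0)$. The outcome is the same. Given
$d\in A_c$, choose $\phi\in C_c(\XX^0)$ with $d=\phi d\phi$, choose
$a_n\in A_0$ converging to $d$ in $A$, and put $d_n=d-\phi a_n\phi$. The
functions $t\mapsto d_n\alpha_t(d_n^*)$ tend to $0$ uniformly, and they
vanish off the compact set
$\{t:\supp\phi\cap t\cdot\supp\phi\ne\emptyset\}$. So $A_0$ is dense in
the bimodule built from $A_c$, and both choices give the same $X_R$ and
$A^\alpha$.
\end{rem}

\section{Applications}\label{applications}

\subsection{Reduced algebras}
For $u\in\XX^0$, let $H_u$ be the Hilbert module over the fibre $A(u)$
obtained by completing $\Gamma_c(\AA|_{\XX_u})$ for the inner product
$\int\xi(x)^*\eta(x)\,d\lambda_u(x)$. Left convolution defines a
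nondegenerate representation $\pi_u$ of $C^*(\AA)$ on $H_u$, and the
reduced algebra $C^*_r(\AA)$ of \cite{sw} is the quotient with norm
$\sup_u\|\pi_u(\cdot)\|$. We use the same notation for $G\under\AA$.

\begin{cor}\label{reduced}
The regular representation $C^*(G\under\AA)\to C^*_r(G\under\AA)$ factors
as $\Xi\circ\Phi$ for a unique surjection
$\Xi:C^*(\AA)^\alpha\to C^*_r(G\under\AA)$. If $C^*(\AA)=C^*_r(\AA)$,
then $\Xi$ is an isomorphism.
\end{cor}

\begin{proof}
The orbit map identifies $\AA|_{\XX_u}$ and $\lambda_u$ with the
corresponding bundle and measure over $(G\under\XX)_{q(u)}$. This gives a
unitary $H_{q(u)}\to H_u$ that turns convolution by $f\in B_0$ into
convolution by $q^*f$. Let $\bar\pi_u$ be the extension of $\pi_u$ to
$M(A)$. For $a\in A_0$ and $\xi\in\Gamma_c(\AA|_{\XX_u})$,
\eqref{Phi formula} gives
$\bar\pi_u(\Phi(f))(a*\xi)=q^*f*(a*\xi)$. Hence $\bar\pi_u\circ\Phi$ is
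equivalent to $\pi_{q(u)}$, and for $f\in B$,
\[
\sup_u\|\pi_{q(u)}(f)\|=\sup_u\|\bar\pi_u(\Phi(f))\|\le\|\Phi(f)\|.
\]
If $C^*(\AA)=C^*_r(\AA)$, the family $\{\pi_u\}$ is faithful on $A$,
hence on $M(A)$, and equality holds.
\end{proof}

\begin{rem}
Corollaries~3.4 and~3.5 in the June 2012 version of \cite{kmqw3} state
that $\Xi$ is always an isomorphism. Some hypothesis is needed. For
trivial $G$ the map $\Phi$ is the identity and $\Xi$ is the regular
representation of $C^*(\AA)$, which is not injective for the trivial line
bundle over a nonamenable discrete group. This has no bearing on
Theorem~\ref{Rieffel}.
\end{rem}

\subsection{$C^*$-bundles}
The last corollary contains \cite[Proposition~4.5 and
Corollary~4.6]{kmqw3}.

\begin{cor}
If $C^*(G\under\AA)=C^*_r(G\under\AA)$, then $\Lambda$, $\Upsilon$, and
$\Phi$ are isomorphisms. In particular this holds when $\AA$ is a
$C^*$-bundle over a space.
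\end{cor}

\begin{proof}
By Corollary~\ref{reduced}, $\Phi$ is injective. So $J=0$, and the
Rieffel correspondence gives $\ker\Lambda=0$ and $N=0$. Over a space,
$C^*(G\under\AA)=\Gamma_0(G\under\AA)$ and the representations
$\pi_{q(u)}$ are the point evaluations, so the hypothesis is satisfied.
\end{proof}

\end{document}
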